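# A short proof of the Baues–Cortés theorem on affine Sasakian hyperspheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baues and Cortés proved that the canonical circle bundle of a projective special Kähler manifold is a proper affine hypersphere, and that it carries an affine Sasakian structure which determines the special geometry. We give a short, self-contained proof, valid in every signature. It rests on one identity: the complex structure is the flat covariant derivative of the generator of the circle action. The proof uses no prepotential, Lagrangian realisation theorem, cubic form or curvature computation.

## 1. Known results and what is new

The theorem is [BC, Theorem 14], and the original proof is the only complete one I know. It first reduces to a domain with a homogeneous holomorphic prepotential, using the realisation theory of [ACD]. It then combines coordinate computations with the total symmetry of $\nabla g$ and two general propositions on cones over affine spheres.

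Later work offers other routes to parts of the argument. In the notation of Section 2:

- Conic special Kähler manifolds are treated intrinsically in [CM], [MS] and [Ma]. The identity $\nabla(J\xi)=J$ is part of the definition in [MS, Definition 3.1] and is a lemma in [Ma, §2]. The moment map is computed in [MS, Lemma 3.3], and the metric cone is described in [Ma, §4].
- Fox [F, Theorem 1.1] characterises, by a Monge–Ampère equation, the homogeneous functions whose level sets are affine spheres. Given a homogeneous Hesse potential that solves this equation, his theorem yields the affine sphere assertion. It does not address the Sasakian or reconstruction assertions.

**What is new is the proof.** We derive the whole theorem directly from
$$\nabla\xi=\mathrm{Id},\qquad \nabla\sigma=J,$$
where $\xi$ and $\sigma=J\xi$ generate the $\mathbb C^*$-action. The second identity is used three times. Paired with the parallel Kähler form, it gives the Gauss formula of the sphere. Compared with the Levi-Civita derivative of $\sigma$, it gives the affine Sasakian condition. Read as a formula for $J$, it gives the reconstruction.

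This reverses the order of [BC], where $g=\nabla dk$ is a corollary of the affine sphere theorem. Here that equation comes first, from the product rule, and most of the original machinery becomes unnecessary.

| Ingredient of the proof in [BC] | In this proof |
|---|---|
| Existence of a homogeneous prepotential, from [ACD] | Not used |
| Computations in special coordinates (Lemma 2, Proposition 3) | Replaced by Step 1 |
| Total symmetry of $\nabla g$, and $\nabla_\xi g=0$ (Lemma 7) | Not used |
| Verification of the integrability conditions on the cone (Proposition 10) | Not used |
| Computation of $d^\nabla J$ on the cone (Proposition 13) | Replaced by $\nabla\sigma=J=D\sigma$ |

The volume comparison in Step 2 and the polar map in Step 3 are as in [BC]. The idea of viewing $J$ as the derivative of a Hamiltonian vector field appears, locally and for general special Kähler manifolds, in Hitchin [H]. No result of these papers is assumed in the proof.

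## 2. Definitions and statement

We follow the definitions of [BC]. Metrics may be indefinite.

### Projective special Kähler manifolds

A *special Kähler manifold* is a Kähler manifold $(M,g,J)$ with a flat torsion-free connection $\nabla$ such that $\nabla\omega=0$ and $d^\nabla J=0$. Here $\omega=g(\cdot,J\cdot)$, so $g=\omega(J\cdot,\cdot)$. We take $M$ connected, of real dimension $2m$, and write $D$ for its Levi-Civita connection.

It is *conic* if it has a holomorphic $\mathbb C^*$-action $\varphi$ such that
$$(\varphi_{re^{it}})_*X=r\cos t\;X+r\sin t\;JX \tag{1}$$
for local $\nabla$-parallel vector fields $X$ and $re^{it}$ near $1$. Let $\xi$ and $\sigma=J\xi$ be the generators of the flows $\varphi_{e^t}$ and $\varphi_{e^{it}}$. Put
$$k=\tfrac12\,g(\xi,\xi).$$

Suppose that $k$ has no zeros and that $\pi:M\to\bar M=M/\mathbb C^*$ is a principal bundle. (Local actions are treated in Section 4.) The base inherits a complex structure $\bar J$ and the metric
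$$\bar g(\pi_*X,\pi_*Y)=\frac{g(X,Y)}{g(\xi,\xi)},\qquad X,Y\perp\xi,\sigma .$$
It is called a *projective special Kähler manifold*. Its *projective special Kähler geometry* consists of the whole bundle with the data $(g,J,\nabla,\varphi)$.

Let $\varepsilon=\pm1$ be the sign of $k$. The *canonical circle bundle* is
$$S=\{k=\varepsilon/2\}\longrightarrow\bar M .$$

### Proper affine hyperspheres

Let $h$ be a metric and $\hat\nabla$ a torsion-free connection on a manifold $S$ of dimension $2m-1$. They make $S$ a *proper affine hypersphere of affine mean curvature* $\varepsilon$ if there are local immersions $\psi$ into $\mathbb R^{2m}$ such that, with $E=-\varepsilon\psi$,
$$X(Y\psi)=(\hat\nabla_XY)\psi+h(X,Y)E,\qquad \det(E,d\psi(\cdot),\dots,d\psi(\cdot))=\pm\mathrm{vol}_h . \tag{2}$$
This is the usual definition with the centre placed at the origin [NS, Chapter II]. Indeed, $dE=-\varepsilon\,d\psi$ is tangential, so (2) says that $E$ is the Blaschke normal, $h$ is the Blaschke metric, and the shape operator is $\varepsilon\,\mathrm{Id}$.

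The *parabolic cone* over $S$ is $C=\mathbb R_{>0}\times S$, with the metric
$$g_C=\varepsilon\,dr^2+r^2h$$
and the flat connection $\nabla^C$ for which the maps $r\psi$ are local affine charts. Put $\rho=r\partial_r$, and regard vector fields $X,Y$ on $S$ as fields on $C$ independent of $r$. Differentiating $r\psi$ gives
$$\nabla^C_XY=\hat\nabla_XY-\varepsilon h(X,Y)\rho,\qquad \nabla^C_\rho X=X,\qquad \nabla^C\rho=\mathrm{Id}. \tag{3}$$
Thus $\nabla^C$ depends only on $(h,\hat\nabla,\varepsilon)$ and is invariant under dilations of $r$.

### Affine Sasakian structures

A *Sasakian structure* on $(S,h)$ is a vector field $T=(J_C\rho)|_{r=1}$, where $J_C$ is a complex structure making $g_C$ Kähler. It is an *affine Sasakian structure* if $\hat\nabla T=D^hT$, where $D^h$ is the Levi-Civita connection of $h$. The hypersphere itself is called *affine Sasakian* if its parabolic cone is special Kähler. We verify both properties directly.

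**Theorem (Baues–Cortés).** *Let $\pi:M\to\bar M$ be a projective special Kähler manifold. Its canonical circle bundle $S$ is a nondegenerate hypersurface of $(M,g)$, and $\sigma$ is tangent to $S$. Let $h$ be the induced metric, and let $\hat\nabla$ be the orthogonal projection of $\nabla$ to $TS$.*

**(a)** *$(S,h,\hat\nabla)$ is a proper affine hypersphere of affine mean curvature $\varepsilon$.*

**(b)** *The map $F(r,p)=\varphi_r(p)$ is an isomorphism of its parabolic cone onto $(M,g,\nabla)$. In particular, the hypersphere is affine Sasakian.*

**(c)** *$\sigma|_S$ is an affine Sasakian structure.*

**(d)** *$(S,h,\hat\nabla,\sigma|_S)$ determines $(M,g,J,\nabla,\varphi)$, and hence the projective special Kähler geometry of $\bar M$.*

## 3. Proof

**Step 1. The basic identities.** If a vector field $Z$ has flow $f_t$ and $X$ is parallel, then
$$\frac{d}{dt}\Big|_{t=0}(f_t)_*X=[X,Z]=\nabla_XZ .$$
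Local parallel fields span every tangent space, so differentiating (1) gives
$$\nabla\xi=\mathrm{Id},\qquad \nabla\sigma=J. \tag{4}$$
Now differentiate $2k=\omega(\sigma,\xi)$. Since $\nabla\omega=0$,
$$2\,dk(Y)=\omega(JY,\xi)+\omega(J\xi,Y)=2g(\xi,Y).$$
This is the first formula below, and one more differentiation gives the second:
$$dk=g(\xi,\cdot)=\omega(\sigma,\cdot),\qquad \nabla dk=\omega(J\cdot,\cdot)=g. \tag{5}$$
By (5), $S$ is a hypersurface with normal $\xi$. It is nondegenerate because $g(\xi,\xi)=\varepsilon$ on $S$. The field $\sigma$ is tangent to it because $dk(\sigma)=\omega(\sigma,\sigma)=0$.

**Step 2. Proof of (a).** For $X,Y$ tangent to $S$, (5) gives
$$0=X\big(dk(Y)\big)=h(X,Y)+g(\xi,\nabla_XY).$$
Hence
$$\nabla_XY=\hat\nabla_XY-\varepsilon h(X,Y)\,\xi . \tag{6}$$
As on any Kähler manifold, $\theta=\omega^m/m!$ is a metric volume form. Since $\xi$ is a unit normal,
$$(\iota_\xi\theta)|_{TS}=\pm\mathrm{vol}_h . \tag{7}$$

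The form $\theta$ is $\nabla$-parallel, so near any point of $M$ there is a $\nabla$-affine chart $x$ in which $\theta=\det$. By (4), $dx(\xi)-x$ is constant. Translate the chart so that $dx(\xi)=x$, that is, so that $\xi$ is the position vector. For $\psi=x|_S$, equations (6) and (7) are then exactly (2).

**Step 3. Proof of (b).** In these charts $\varphi_r$ is $x\mapsto rx$ for $r$ near $1$, and $\omega$ has constant coefficients. So $\varphi_r$ preserves $\nabla$ and multiplies $\omega$ by $r^2$. By composition, this holds for all $r>0$. Since $\varphi_r$ also preserves $J$ and $\xi$,
$$\varphi_r^*g=r^2g,\qquad k\circ\varphi_r=r^2k. \tag{8}$$
Thus $F:C\to M$ is a diffeomorphism, with inverse $q\mapsto(r,\varphi_{1/r}(q))$, where $r=\sqrt{2\varepsilon k(q)}$. It carries $\rho$ to $\xi$.

Along $r=1$ we have $F^*g=g_C$, because $\xi\perp TS$ and $g(\xi,\xi)=\varepsilon$ there. Near $r=1$ we have $F^*\nabla=\nabla^C$, because $x\circ F=r\psi$. Under dilations both metrics are homogeneous of degree $2$ and both connections are invariant. So the two equalities hold everywhere. From now on we identify $C$ with $M$ by $F$.

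**Step 4. Proof of (c).** The cone is Kähler and $\sigma=J\rho$, so $\sigma|_S$ is a Sasakian structure. By (5), $\xi$ is a gradient, so $D\xi$ is self-adjoint. By (8), $\mathcal L_\xi g=2g$. Together these give $D\xi=\mathrm{Id}$. Since $DJ=0$,
$$D\sigma=J=\nabla\sigma .$$
Projecting orthogonally to $TS$ gives $D^h\sigma=\hat\nabla\sigma$.

**Step 5. Proof of (d).** The data on $S$ give $\varepsilon=h(\sigma,\sigma)$, and then $(M,g,\nabla)$ by (b) and (3). The field $\sigma$ is invariant under the $\varphi_r$, so it is the $r$-independent extension of $\sigma|_S$. The action $\varphi$ is generated by $\rho$ and $\sigma$. Finally, $J=\nabla\sigma$ by (4). Explicitly, by (3),
$$J\rho=\sigma,\qquad JX=\hat\nabla_X\sigma-\varepsilon h(X,\sigma)\rho\quad(X\in TS). \tag{9}$$
This recovers all the data. In particular, $\bar M$ is the orbit space of $\sigma$ on $S$, and $\pi_*$ carries the restrictions of $\varepsilon h$ and $\hat\nabla\sigma$ to $\sigma^\perp\subset TS$ to $\bar g$ and $\bar J$. ∎

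## 4. Other formulations

The proof is complete. The following remarks show that it also covers the other forms in which the hypotheses and conclusions are usually stated.

**The Lagrangian description.** In [BC] the potential is written as $\frac12\gamma(\lambda,\lambda)$. Here $\lambda$ is an equivariant holomorphic Lagrangian immersion into a vector space with Hermitian form $\gamma$, the metric is $g=\operatorname{Re}\lambda^*\gamma$, and $x=\operatorname{Re}\lambda$ gives affine coordinates. Equivariance gives $d\lambda(\xi)=\lambda$, so that potential is our $k$ and the circle bundles agree. One can also read (4) off this description by differentiating $dx(\xi)=\operatorname{Re}\lambda$ and $dx(\sigma)=\operatorname{Re}(i\lambda)$.

**The infinitesimal definition.** In [CM] and much of the later literature, condition (1) is replaced by $\nabla\xi=D\xi=\mathrm{Id}$. Then $\nabla_\xi J=\mathcal L_\xi J=D_\xi J=0$, since both connections are torsion-free. As in [Ma, §2], the condition $d^\nabla J=0$ now gives
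$$\nabla_X(J\xi)=(\nabla_\xi J)X+JX=JX .$$
So (4) holds. This is the only consequence of (1) that we used.

**Local actions.** If $\varphi$ is only a local action, Steps 1 and 2 are unchanged. In Step 3, define $F$ on the open subset of $C$ where the flow of $\xi$ exists. The same argument identifies this subset with the union of the flow lines of $\xi$ that meet $S$. The tensor $F^*J$ is invariant under $\rho$, so it extends uniquely to a dilation-invariant tensor on $C$. By homogeneity, all of $C$ is then special Kähler. Steps 4 and 5 apply as before, and recover the geometry on that union of flow lines and on the base $\pi(S)$.

**The tensorial Sasakian condition.** Put $\Phi=D^h\sigma$, the tangential part of $J$. It is skew, so $\sigma|_S$ is a Killing field, and $h(\sigma,\sigma)=\varepsilon$. From $D\xi=\mathrm{Id}$ we get $D_XY=D^h_XY-\varepsilon h(X,Y)\xi$. By (9), the tangential part of $D_X(JY)=JD_XY$ is then the Sasakian identity
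$$(D^h_X\Phi)Y=\varepsilon\big(h(\sigma,Y)X-h(X,Y)\sigma\big).$$

**The immersions.** The charts of Step 2 differ locally by elements of $\mathrm{SL}(2m,\mathbb R)$. The maps $\psi$ therefore continue to a Blaschke immersion of the universal cover of $S$.

The cone is also a parabolic affine hypersphere, as its name indicates. For $\Psi=(x,k)$ and the constant vector $e=(0,\dots,0,1)\in\mathbb R^{2m+1}$, equation (5) gives
$$X(Y\Psi)=(\nabla_XY)\Psi+g(X,Y)\,e,$$
and $\det(e,d\Psi(\cdot),\dots,d\Psi(\cdot))=\pm\theta$. This recovers the conic case of the main theorem of [BC0].

## References

[ACD] D. V. Alekseevsky, V. Cortés, C. Devchand, *Special complex manifolds*, J. Geom. Phys. 42 (2002), 85–105.

[BC0] O. Baues, V. Cortés, *Realisation of special Kähler manifolds as parabolic spheres*, Proc. Amer. Math. Soc. 129 (2001), 2403–2407.

[BC] O. Baues, V. Cortés, *Proper affine hyperspheres which fiber over projective special Kähler manifolds*, Asian J. Math. 7 (2003); arXiv:math/0205308.

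[CM] V. Cortés, T. Mohaupt, *Special geometry of Euclidean supersymmetry III: the local r-map, instantons and black holes*, JHEP 07 (2009), 066; arXiv:0905.2844.

[F] D. J. F. Fox, *Functions dividing their Hessian determinants and affine spheres*, Asian J. Math. 20 (2016); arXiv:1307.5394.

[H] N. J. Hitchin, *The moduli space of complex Lagrangian submanifolds*, Asian J. Math. 3 (1999), 77–91.

[MS] O. Macia, A. Swann, *Twist geometry of the c-map*, Comm. Math. Phys. 336 (2015); arXiv:1404.0785.

[Ma] M. Mantegazza, *Construction of projective special Kähler manifolds*, Ann. Mat. Pura Appl. 200 (2021); arXiv:1908.01319.

[NS] K. Nomizu, T. Sasaki, *Affine Differential Geometry*, Cambridge University Press, 1994.
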